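\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A gap of the maximal abelian cover is a gap of every cover]{A Gap of the Maximal Abelian Cover\\ is a Gap of Every Cover}
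\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gaps of a periodic Schr\"odinger operator on the line are labelled by the number of zeros of the eigenfunctions at their ends. We prove a counterpart for the maximal abelian cover of any finite graph. An energy lies in a gap exactly when the finite graph carries a supersolution and a subsolution whose nodal counts add up to the number of vertices. This answers, for arbitrary weights and potentials, the problem of Higuchi and Shirai of characterising the graphs whose maximal abelian cover has a gap. We deduce that the spectrum of every cover, the universal cover included, is contained in the spectrum of the maximal abelian cover, for both discrete and metric graphs. The proofs rest on the relation between nodal counts and magnetic Morse indices. We also show that the spectrum of the maximal abelian cover is determined by the universal cover, and that the distance from a given energy to it can be computed in polynomial time.
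\end{abstract}

\maketitle

\section{Introduction}

The gaps in the spectrum of Hill's equation can be located by counting zeros. Both ends of the $n^{\rm th}$ gap are periodic or antiperiodic eigenvalues, and their eigenfunctions vanish $n$ times in a period \cite{MW}. In this theory the line appears as a cover of the circle. When the circle is replaced by a finite graph with several cycles, there are many covers to choose from, and the spectrum depends on the choice. Two covers stand out. One is the universal cover, a tree, whose spectral theory is developed in \cite{ABS}. The other is the maximal abelian cover, a crystal lattice of which the square, hexagonal and diamond lattices are examples \cite{Sun}. Floquet theory reduces its spectrum to the eigenvalues of the finite graph in all possible magnetic fields. To exhibit a gap, however, one must control these eigenvalues on a torus whose dimension is the number of independent cycles.

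Higuchi and Shirai initiated the study of these gaps for the normalized Laplacian \cite{HS1,HS2}. They showed that there are none when all degrees are even, and conjectured the same whenever no vertex has degree one. They also posed the broader problem of \emph{characterising all finite graphs whose maximal abelian cover has a gap} (see the account in \cite[Section 5]{FLP}). This broader problem is our subject. Fabila-Carrasco, Lled\'o and Post solved it for graphs with one cycle \cite{FLP}. For other graphs, bracketing gives sufficient conditions for a gap \cite{FLP,KS}. For bipartite graphs with zero potential, the question at the single energy zero is answered by a classical theorem of Camion and Hoffman on matrices with prescribed moduli \cite{CH}. Berkolaiko, Canzani, Cox and Marzuola found a local test which ensures that a critical point of a band function is a global extremum \cite{BCCM}. More recently, Alon, Berkolaiko and Goresky classified, for generic operators, the critical points at which the eigenvalue is simple \cite{ABG}.

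A second line of work compares the two covers. Li, Magee, Sabri and Thomas characterised the eigenvalues of the maximal abelian cover and noted that they include those of the universal cover \cite{LMST}. Spier then proved that the two sets of eigenvalues coincide \cite{Spi}. These results concern the point spectrum only. We are not aware of an earlier result which places the continuous spectrum of the tree inside the spectrum of the crystal.

Our approach comes from the work of Band on inverse nodal problems \cite{Band}. By a theorem of Berkolaiko \cite{Ber}, reproved by Colin de Verdi\`ere \cite{CdV}, the number of sign changes of the $n^{\rm th}$ eigenvector exceeds Sturm's value $n-1$ by the Morse index of the eigenvalue as a function of the magnetic fluxes. Band played this theorem against a quantity which the fluxes cannot change, namely the trace, and concluded that only trees have Sturm's count throughout the spectrum. We use a different flux-independent quantity: the number of eigenvalues below an energy in a gap. Its invariance bounds a Morse index at the end of the gap, and so forces the eigenvector there to have the nodal count of a tree. This count in turn bounds the eigenvalues for every gauge field, abelian or not, and hence on every cover.

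The remainder of this section fixes the notation and states the results. Section \ref{sec:tools} prepares three tools, and sections \ref{sec:discrete} and \ref{sec:metric} contain the proofs for discrete and for metric graphs. Section \ref{sec:consequences}, which is independent of section \ref{sec:metric}, draws consequences for the spectrum of the maximal abelian cover itself. Section \ref{sec:discussion} discusses the limits of the results.

\subsection{Discrete graphs and their covers}

Let $\G=(\V,\E)$ be a finite connected graph with at least one edge, and without loops or multiple edges (but see remark \ref{rem:multi}). Given weights $w_{uv}=w_{vu}>0$ on the edges and a potential $q\in\R^{\V}$, the \emph{discrete Schr\"odinger operator} is
\[
(Hf)(u)=q_u f(u)-\sum_{v\sim u}w_{uv}f(v).
\]
The normalized Laplacian corresponds to $q_u=1$ and $w_{uv}=(d_ud_v)^{-1/2}$, where $d_u$ is the degree of $u$.

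A \emph{connection} $U$ consists of a complex Hilbert space $\K$ and of unitary operators $U_{uv}=U_{vu}^{-1}$ on $\K$, one for each directed edge. Its \emph{rank} is $\dim\K$. It defines a bounded self-adjoint operator on $\K^{\V}$,
\[
(H_Uf)(u)=q_u f(u)-\sum_{v\sim u}w_{uv}U_{uv}f(v).
\]
Three kinds of connections will occur.
\begin{enumerate}
\item A \emph{magnetic potential} is a real function $\alpha(u,v)=-\alpha(v,u)$ on the directed edges. It gives $\K=\C$ and $U_{uv}=\ue^{\ui\alpha(u,v)}$. We write $H_\alpha$ for the operator and $\lambda_1(\alpha)\le\dots\le\lambda_{|\V|}(\alpha)$ for its eigenvalues. By a gauge transformation, which replaces $\alpha(u,v)$ by $\alpha(u,v)+\arg f(v)-\arg f(u)$, any given eigenvector $f$ can be turned into $|f|$.
\item A \emph{signing} $s:\E\to\{\pm1\}$ gives $U_{uv}=s_{uv}$ and a real symmetric matrix $H_s$.
\item Given a \emph{cover} of $\G$, finite or infinite, we lift $w$ and $q$ to it. If all fibres are identified with one set $X$, each directed edge defines a permutation of $X$. The lifted operator is then $H_U$ with $\K=\ell^2(X)$.
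\end{enumerate}

The \emph{maximal abelian cover} $\G^{\ab}$ is the regular cover with deck group $H_1(\G,\Z)$. Floquet theory \cite{HS1,Sun} shows that the lifted operator $H^{\ab}$ satisfies
\begin{equation}\label{eq:floquet}
\spec H^{\ab}=\bigcup_{\alpha}\spec H_\alpha .
\end{equation}
By a \emph{gap} we mean a component of $\R\setminus\spec H^{\ab}$. It is convenient to include the two unbounded components, although the problem of Higuchi and Shirai is about the bounded ones. If $\lambda$ is in a gap then, by continuity, the number of eigenvalues of $H_\alpha$ below $\lambda$ does not depend on $\alpha$. This number is the \emph{label} of the gap.

\subsection{Metric graphs}

Let $\Gamma$ be a compact connected metric graph, with a bounded real potential $V$ and real coupling constants $\chi_v$ at the vertices. The Schr\"odinger operator $\mathcal H=-\mathrm{d}^2/\mathrm{d}x^2+V$ with $\delta$-type vertex conditions is defined by the form
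\begin{equation}\label{eq:metricform}
h[f]=\int_\Gamma\bigl(|f'|^2+V|f|^2\bigr)\,\mathrm{d}x+\sum_v\chi_v|f(v)|^2
\end{equation}
on the space $H^1(\Gamma)$, whose elements are continuous at the vertices \cite{BK}. The same formula defines an operator on every cover of $\Gamma$. On the maximal abelian cover we denote it by $\mathcal H^{\ab}$.

\subsection{The nodal count}

A real vector $f$ changes sign on the edge $\{u,v\}$, relative to a signing $s$, if $s_{uv}f(u)f(v)<0$. The signs of $f$ can be absorbed into $s$, so it is enough to consider non-negative vectors. A vertex at which the vector vanishes will count as one node.

\begin{defn}
A \emph{pattern} is a pair $(a,s)$ of a function $a:\V\to[0,\infty)$ and a signing $s$. Put $S=\{v:a(v)>0\}$.
\begin{enumerate}
\item The \emph{nodal count} $\phi(a,s)$ is $|\V\setminus S|$ plus the number of edges with both ends in $S$ on which $s=-1$. The \emph{dual nodal count} is $\phi^*(a,s)=\phi(a,-s)$.
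\item The pattern is a \emph{supersolution} at $\lambda$ if $(H_sa)(v)>\lambda a(v)$ for all $v\in S$. It is a \emph{subsolution} at $\lambda$ if $(H_sa)(v)<\lambda a(v)$ for all $v\in S$.
\item $\phi_+(\lambda)$ is the least nodal count of a supersolution at $\lambda$, and $\phi_-(\lambda)$ is the least dual nodal count of a subsolution at $\lambda$.
\end{enumerate}
\end{defn}

The function $a=0$ is allowed, so that $\phi_\pm(\lambda)\le|\V|$. Once $S$ and $s$ are chosen, the conditions on $a$ are linear inequalities. Hence $\phi_\pm(\lambda)$ are found by solving finitely many linear programs.

\subsection{The main results}

The first theorem characterises the gaps.

\begin{thm}\label{thm:gaps}
Let $H$ be a discrete Schr\"odinger operator on $\G$ and let $\lambda\in\R$. Then $\phi_+(\lambda)+\phi_-(\lambda)\ge|\V|$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\lambda$ lies in a gap of $H^{\ab}$.
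\item[(b)] $\phi_+(\lambda)+\phi_-(\lambda)=|\V|$.
\item[(c)] There is no non-zero function $a:\V\to[0,\infty)$ which, for some angles $\theta_{uv}=\theta_{vu}\in[0,\pi]$, satisfies at every vertex $u$
\begin{align}
(q_u-\lambda)\,a(u)&=\sum_{v\sim u}w_{uv}\,a(v)\cos\theta_{uv},\label{eq:cos}\\
2\max_{v\sim u}\,w_{uv}\,a(v)\sin\theta_{uv}&\le\sum_{v\sim u}w_{uv}\,a(v)\sin\theta_{uv}.\label{eq:sin}
\end{align}
\end{enumerate}
When these hold, the label of the gap is $\phi_+(\lambda)$.
\end{thm}

The other two theorems compare the covers.

\begin{thm}\label{thm:covers}
For every connection $U$ on $\G$,
\[
\spec H_U\subset\spec H^{\ab}.
\]
In particular, the spectrum of every cover of $\G$ is contained in that of $\G^{\ab}$. If $U$ has finite rank $d$, then $H_U$ has exactly $nd$ eigenvalues below a gap with label $n$.
\end{thm}

\begin{thm}\label{thm:metric}
The spectrum of the Schr\"odinger operator on any cover of the metric graph $\Gamma$ is contained in $\spec\mathcal H^{\ab}$.
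\end{thm}

None of the theorems assumes genericity, and the eigenvalues involved need not be simple. Theorem \ref{thm:gaps} provides a certificate for either answer. Two patterns prove that $\lambda$ is in a gap, and a solution of \eqref{eq:cos}, \eqref{eq:sin} proves that it is in the spectrum. Corollary \ref{cor:ends} below reduces the existence of a bounded gap to a test at finitely many energies. For the gap below the spectrum, theorem \ref{thm:covers} follows from the diamagnetic inequality. The theorem says that all other gaps are just as robust.

As an illustration, let $q=0$ and suppose that $\G$ has a perfect matching whose edges have weight $t$, while the other weights at each vertex add up to $r<t$. Take $a=1$, and let $s=-1$ exactly on the matching. Then $H_{\pm s}a=\pm(t-r)a$ and $\phi(a,s)=\phi^*(a,-s)=|\V|/2$. Hence $(r-t,\,t-r)$ is a gap of $H^{\ab}$, and it is free of spectrum on every cover.

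\section{Tools for the Proofs}\label{sec:tools}

In this section $\G$ need not be connected. For a Hermitian matrix $A$, we write $\ind A$ for the number of its strictly negative eigenvalues. For $W\subset\V$, we write $H[W]$ for the principal submatrix of $H$ on $W$. It is a Schr\"odinger operator on the subgraph induced by $W$.

\subsection{Nodal counts bound the eigenvalues of every connection}

The first tool is the ground state transformation for a function which changes sign. In the scalar case it is familiar from proofs of nodal bounds, compare \cite{Fie,Ber,CdV}. What matters here is that it is indifferent to the connection.

\begin{lem}\label{lem:count}
Let $(a,s)$ be a pattern, let $S=\{a>0\}$, and put $r_v=(H_sa)(v)/a(v)$ for $v\in S$. Let $U$ be a connection of finite rank $d$.
\begin{enumerate}
\item If $r_v\ge\lambda$ on $S$, then $H_U$ has at most $d\,\phi(a,s)$ eigenvalues in $(-\infty,\lambda)$.
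\item If $r_v>\lambda$ on $S$, then $H_U$ has at most $d\,\phi(a,s)$ eigenvalues in $(-\infty,\lambda]$.
\item If $r_v<\lambda$ on $S$, then $H_U$ has at most $d\,\phi^*(a,s)$ eigenvalues in $[\lambda,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\K^\V$ vanish outside $S$ and write $f(v)=a(v)y(v)$ on $S$. Then
\begin{equation}\label{eq:gst}
\langle H_Uf,f\rangle=\sum_{v\in S}r_v\|f(v)\|^2+\sum_{\substack{\{u,v\}\in\E\\ u,v\in S}}s_{uv}w_{uv}\,a(u)a(v)\,\bigl\|y(u)-s_{uv}U_{uv}y(v)\bigr\|^2 .
\end{equation}
Indeed, on expanding the last norm, the mixed terms give $-2w_{uv}\re\langle f(u),U_{uv}f(v)\rangle$, and the squares give $(q_v-r_v)\|f(v)\|^2$ at each $v\in S$.

Require in addition that $y(u)=-U_{uv}y(v)$ on the edges in $S$ with $s_{uv}=-1$. We obtain a subspace of $\K^\V$ of codimension at most $d\,\phi(a,s)$, on which the second sum in \eqref{eq:gst} is non-negative. The min-max principle gives (1) and (2). For (3), require instead that $y(u)=U_{uv}y(v)$ on the edges in $S$ with $s_{uv}=1$, which makes the second sum non-positive.
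\end{proof}

\subsection{The magnetic Morse index at the end of a gap}

At the end of a gap the eigenvalue may be multiple and the eigenvector may have zeros, so the theorem of \cite{Ber,CdV} cannot be quoted. We work instead with the energy as a function of both the vector and the magnetic potential,
\[
Q(g,\alpha)=\langle H_\alpha g,g\rangle=\sum_{v}q_v|g(v)|^2-2\sum_{\{u,v\}\in\E}w_{uv}\re\bigl(\overline{g(u)}\,\ue^{\ui\alpha(u,v)}g(v)\bigr).
\]
This is a smooth function on the real vector space $\C^\V\times\R^\E$. A related reduction, for simple eigenvalues, underlies \cite{BKlat}.

\begin{lem}\label{lem:morse}
Suppose that $\ind H_\alpha=n$ for all $\alpha$, and that $H_{\alpha_0}a=0$ for some non-zero $a\ge0$. Then $(a,\alpha_0)$ is a critical point of $Q$, and its Morse index is at most $2n$. In particular, $\ue^{\ui\alpha_0(u,v)}=\pm1$ on every edge with $a(u)a(v)>0$.
\end{lem}

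\begin{proof}
Let $N$ be the negative spectral subspace of $H_{\alpha_0}$, let $P$ be the orthogonal projection onto $N$, and put
\[
\mathcal M=\{(g,\alpha):PH_\alpha g=0\}.
\]
The derivative of $(g,\alpha)\mapsto PH_\alpha g$ at $(a,\alpha_0)$ maps $N\times\{0\}$ bijectively onto $N$. Near this point, $\mathcal M$ is therefore a submanifold of real codimension $2n$, and its tangent space $T$ is complementary to $N\times\{0\}$.

For $\alpha$ close to $\alpha_0$, the form of $H_\alpha$ is negative definite on $N$. Suppose that $(g,\alpha)\in\mathcal M$ and $Q(g,\alpha)<0$. Since $g$ is orthogonal to $N$ with respect to this form, we have $g\notin N$, and the form is negative definite on $N\oplus\C g$. This contradicts $\ind H_\alpha=n$. Hence $Q$ restricted to $\mathcal M$ has a local minimum, equal to zero, at $(a,\alpha_0)$.

It follows that the differential of $Q$ vanishes on $T$. It also vanishes on $N\times\{0\}$, because $H_{\alpha_0}a=0$. So the point is critical, and the Hessian is non-negative on $T$, which has codimension $2n$. Finally, the derivative of $Q$ with respect to $\alpha(u,v)$ at this point is $2w_{uv}a(u)a(v)\sin\alpha_0(u,v)$.
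\end{proof}

One degeneracy will be removed by perturbing the potential, in the same way as in \cite{ABG}. Fix $\G$ and $w$. We call $q$ \emph{exceptional} if there are a set $S\subset\V$, a signing $s$, a strictly positive eigenvector $a$ of $H[S]_s$, and a vertex $b\notin S$ with a neighbour in $S$, such that
\begin{equation}\label{eq:exceptional}
\sum_{v\in S,\ v\sim b}\pm\,w_{bv}\,a(v)=0
\end{equation}
for some choice of the signs. Adding a constant to $q$ does not affect this property.

\begin{lem}\label{lem:generic}
The exceptional potentials form a subset of $\R^\V$ of measure zero.
\end{lem}

\begin{proof}
Fix $S$, $s$, $b$ and the signs; there are finitely many choices. Normalise $a$ by $\sum_{v\in S}a(v)=1$. As $\G$ has no multiple edges, \eqref{eq:exceptional} is a non-trivial homogeneous equation. Thus $a$ lies in a fixed affine space of dimension at most $|S|-2$. If $\lambda$ is the eigenvalue, then
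\[
q_u=\lambda+\sum_{v\in S,\ v\sim u}s_{uv}w_{uv}\frac{a(v)}{a(u)},\qquad u\in S .
\]
So the restriction of $q$ to $S$ lies in the image of a smooth map of at most $|S|-1$ variables, which is a null set in $\R^S$.
\end{proof}

\subsection{Building connections}

The last tool is the device behind Choi's proof that the full $C^*$-algebra of a free group is residually finite dimensional \cite{Choi}.

\begin{lem}\label{lem:build}
Let $x_v$, for $v\in\V$, and $y_{uv}$, for each directed edge, be vectors in a finite dimensional Hilbert space $\K$. A connection on $\K$ with $U_{uv}x_v=y_{uv}$ for all directed edges exists if and only if
\begin{equation}\label{eq:gram}
\|y_{uv}\|=\|x_v\|\quad\text{and}\quad\langle x_u,y_{uv}\rangle=\langle y_{vu},x_v\rangle\qquad\text{for all directed edges.}
\end{equation}
These relations are necessary in infinite dimension as well.
\end{lem}

\begin{proof}
We need, for each edge, a unitary $U_{uv}$ which maps the pair $(y_{vu},x_v)$ to the pair $(x_u,y_{uv})$. The relations \eqref{eq:gram} say that the two pairs have the same Gram matrix. This is always necessary, and in finite dimension it is sufficient.
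\end{proof}

\section{Proofs for Discrete Graphs}\label{sec:discrete}

Theorems \ref{thm:gaps} and \ref{thm:covers} follow from the next proposition, which shows that lemma \ref{lem:count} is sharp inside a gap.

\begin{prop}\label{prop:super}
Let $\G$ be a finite graph without loops or multiple edges, not necessarily connected. Suppose that $H_\alpha$ is invertible and $\ind H_\alpha=n$ for all $\alpha$. Then there is a supersolution at $0$ whose nodal count is at most $n$.
\end{prop}

We deduce the theorems first and prove the proposition afterwards.

\begin{proof}[Proof of theorems \ref{thm:gaps} and \ref{thm:covers}]
Let $U$ have finite rank $d$, and let $m_U(\lambda)\ge0$ be the multiplicity of $\lambda$ as an eigenvalue of $H_U$. Adding the bounds (2) and (3) of lemma \ref{lem:count} gives
\begin{equation}\label{eq:sum}
d\,|\V|+m_U(\lambda)\le d\,\bigl(\phi_+(\lambda)+\phi_-(\lambda)\bigr).
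\end{equation}
This proves $\phi_+(\lambda)+\phi_-(\lambda)\ge|\V|$. Together with \eqref{eq:floquet}, it also shows that (b) implies (a).

Now let $\lambda$ lie in a gap with label $n$. Proposition \ref{prop:super}, applied to $H-\lambda$, gives $\phi_+(\lambda)\le n$. Let $H'$ be the operator with the same weights and with potential $\lambda-q$. The matrices $H'_\alpha$ are the matrices $\lambda-H_\alpha$, up to a shift of all phases by $\pi$. They are therefore invertible, with index $|\V|-n$. A supersolution $(a,s)$ of $H'$ at $0$ gives the subsolution $(a,-s)$ of $H$ at $\lambda$, so the proposition yields $\phi_-(\lambda)\le|\V|-n$. Hence (b) holds, with $\phi_+(\lambda)=n$.

Returning to \eqref{eq:sum}, we find that $m_U(\lambda)=0$ for every connection of finite rank. Moreover, both bounds which were added in \eqref{eq:sum} are equalities, so $H_U$ has exactly $nd$ eigenvalues below $\lambda$. This proves theorem \ref{thm:covers} in finite rank.

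Let $U$ be of arbitrary rank, $\lambda\in\spec H_U$ and $\varepsilon>0$. Choose a unit vector $f$ with $\|(H_U-\lambda)f\|<\varepsilon$. The vectors $x_v=f(v)$ and $y_{uv}=U_{uv}f(v)$ satisfy \eqref{eq:gram} and span a finite dimensional space. Lemma \ref{lem:build} provides a connection $U'$ on this space with $H_{U'}f=H_Uf$. Hence $\lambda$ is within $\varepsilon$ of $\spec H_{U'}\subset\spec H^{\ab}$. As the latter set is closed, theorem \ref{thm:covers} follows.

It remains to show that (a) is equivalent to (c). If $\lambda\in\spec H^{\ab}$, then after a gauge transformation $H_\alpha a=\lambda a$ for some non-zero $a\ge0$, with all $\alpha(u,v)\in[-\pi,\pi]$. Put $\theta_{uv}=|\alpha(u,v)|$. The real part of the eigenvalue equation is \eqref{eq:cos}. The imaginary part says that the numbers $w_{uv}a(v)\sin\theta_{uv}$, $v\sim u$, cancel when taken with suitable signs, which implies \eqref{eq:sin}.

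Conversely, suppose that $a\ne0$ and $\theta$ satisfy \eqref{eq:cos} and \eqref{eq:sin}. Fix a unit vector $e_0\in\R^3$. The inequality \eqref{eq:sin} is the condition for the numbers $w_{uv}a(v)\sin\theta_{uv}$ to be the side lengths of a closed planar polygon, possibly degenerate. So there are unit vectors $e_{uv}\perp e_0$ with
\[
\sum_{v\sim u}w_{uv}\,a(v)\sin\theta_{uv}\;e_{uv}=0\qquad\text{for every }u .
\]
The vectors $x_v=a(v)e_0$ and $y_{uv}=a(v)(\cos\theta_{uv}\,e_0+\sin\theta_{uv}\,e_{uv})$ satisfy \eqref{eq:gram}. Lemma \ref{lem:build} gives a connection $U$ on $\C^3$, and $H_Ux=\lambda x$ by \eqref{eq:cos}. By theorem \ref{thm:covers}, $\lambda\in\spec H^{\ab}$.
\end{proof}

The supersolution of proposition \ref{prop:super} is assembled from eigenvectors at the ends of gaps. These are described by the following proposition.

\begin{prop}\label{prop:edge}
Let $q$ be non-exceptional. Suppose that $\ind H_\alpha=n$ for all $\alpha$, and that some $H_\alpha$ is singular. Then there are a partition $\V=S\sqcup B\sqcup R$, a signing $s$ and a strictly positive function $a$ on $S$ with the following properties. Here $F$ denotes the set of edges in $S$ on which $s=-1$.
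\begin{enumerate}
\item $S$ is non-empty, and no edge joins $S$ to $R$.
\item $H[S]_s\,a=0$ and $\ind H[S]_s=|F|$.
\item $\ind H[R]_\alpha=n-|F|-|B|$ for every magnetic potential $\alpha$.
\end{enumerate}
\end{prop}

Property (2) says that $a$ has Sturm's count: it has as many sign changes as there are eigenvalues below its own. The partition, and the count of indices at a local minimum, were obtained in \cite{ABG} for simple eigenvalues of generic operators. We need the count without simplicity, and simultaneously for all fluxes in $R$, since this is what makes an induction possible.

\begin{proof}[Proof of proposition \ref{prop:edge}]
After a gauge transformation we have $H_{\alpha_0}a=0$ with $a\ge0$ and $a\ne0$. Let $S=\{a>0\}$, let $B$ be the set of vertices outside $S$ which have a neighbour in $S$, and let $R$ be the rest. Then (1) holds. By lemma \ref{lem:morse}, $s=\ue^{\ui\alpha_0}$ is a signing on the edges in $S$; extend it arbitrarily to $\E$. The eigenvalue equation on $S$ reads $H[S]_sa=0$. Put
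\[
n_S=\ind H[S]_s,\qquad n_R=\ind H[R]_{\alpha_0}.
\]
Deleting the rows and columns in $B$ leaves a block diagonal matrix, so interlacing gives the first of the inequalities
\begin{equation}\label{eq:upper}
n\le n_S+n_R+|B|,\qquad n_S\le|F| .
\end{equation}
The second is lemma \ref{lem:count}(1), applied to the subgraph induced by $S$. We claim that
\begin{equation}\label{eq:lower}
|F|+n_S+2n_R+2|B|\le 2n .
\end{equation}
By lemma \ref{lem:morse}, it is enough to find a real subspace, whose dimension is the left hand side, on which the Hessian of $Q$ at $(a,\alpha_0)$ is negative definite.

Consider variations $(\xi,\gamma)\in\C^\V\times\R^\E$ in which $\xi$ is real on $S$, and $\gamma$ is supported on $F$ and on the edges between $B$ and $S$. An edge $\{u,v\}\in F$ contributes
\[
2w_{uv}\bigl(a(u)+\xi(u)\bigr)\bigl(a(v)+\xi(v)\bigr)\cos\gamma(u,v)
\]
to $Q(a+\xi,\alpha_0+\gamma)$. An edge from $b\in B$ to $v\in S$ contributes
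\[
-2w_{bv}\re\Bigl(\overline{\xi(b)}\,\ue^{\ui\alpha_0(b,v)}\ue^{\ui\gamma(b,v)}\Bigr)\bigl(a(v)+\xi(v)\bigr).
\]
Since $H_{\alpha_0}a=0$, we obtain, up to terms of third order,
\begin{equation}\label{eq:hessian}
Q(a+\xi,\alpha_0+\gamma)=\langle H_{\alpha_0}\xi,\xi\rangle-\sum_{\{u,v\}\in F}w_{uv}a(u)a(v)\gamma(u,v)^2+2\sum_{b\in B}\re\bigl(\overline{\xi(b)}\,L_b\gamma\bigr),
\end{equation}
where
\[
L_b\gamma=-\ui\sum_{v\in S,\ v\sim b}w_{bv}\,a(v)\,\ue^{\ui\alpha_0(b,v)}\,\gamma(b,v).
\]
The eigenvalue equation at $b$ states that the numbers $w_{bv}a(v)\ue^{\ui\alpha_0(b,v)}$ in this sum add up to zero. If they all lay on one line through the origin, we would get a relation \eqref{eq:exceptional}, and $q$ would be exceptional. They therefore span $\C$ over $\R$, and the real linear map $L_b$ is onto $\C$. Fix a real linear right inverse of each $L_b$. Note that different vertices $b$ involve disjoint sets of edges.

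Given $\tau>0$, we now let the variation range over the following subspace.
\begin{itemize}
\item On $F$, $\gamma$ is arbitrary. This gives $|F|$ real dimensions.
\item On $S$, $\xi$ lies in the real negative spectral subspace of $H[S]_s$. This gives $n_S$ dimensions.
\item On $R$, $\xi$ lies in the negative spectral subspace of $H[R]_{\alpha_0}$. This gives $2n_R$ dimensions.
\item On $B$, $\xi$ is arbitrary, and $\gamma$ is determined on the edges from $b$ to $S$ by $L_b\gamma=-\tau\xi(b)$, using the chosen right inverse. This gives $2|B|$ dimensions.
\end{itemize}
On this subspace the last term of \eqref{eq:hessian} equals $-2\tau\sum_{b\in B}|\xi(b)|^2$. The other two terms do not depend on $\tau$. Their sum is negative definite when $\xi$ vanishes on $B$, because no edge joins $S$ to $R$. For large $\tau$ the whole form is thus negative definite, and \eqref{eq:lower} is proved.

Combining \eqref{eq:upper} and \eqref{eq:lower},
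\[
2n\le 2n_S+2n_R+2|B|\le|F|+n_S+2n_R+2|B|\le 2n .
\]
Hence $n_S=|F|$, which completes (2), and $n_R=n-|F|-|B|$.

Finally, change $\alpha_0$ arbitrarily on the edges with both ends in $R$. The equation $H_{\alpha_0}a=0$ remains true, and $S$, $B$ and $F$ are unchanged. The argument above then applies to the new magnetic potential and gives the same value of $n_R$. This is (3).
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:super}]
We use induction on $|\V|$. If $n=|\V|$, which includes the case of the empty graph, take $a=0$. Assume then that $n<|\V|$.

The phases range over a compact torus, so the hypotheses survive a small change of $q$. A supersolution for a smaller potential is also one for $q$. By lemma \ref{lem:generic}, we may therefore lower $q$ slightly and assume that it is non-exceptional.

Let $\mu=\min_\alpha\lambda_{n+1}(\alpha)>0$. The matrices $H_\alpha-\mu$ all have index $n$, and one of them is singular. Apply proposition \ref{prop:edge} to $H-\mu$, obtaining $S$, $B$, $R$, $s$, $a$ and $F$. On $S$ we have $H[S]_sa=\mu a>0$.

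The matrices $H[R]_\alpha-\mu$ have the constant index $n'=n-|F|-|B|$. By compactness, their negative eigenvalues are bounded away from zero. For a small $\eta\in(0,\mu)$, the matrices $H[R]_\alpha-\mu+\eta$ are therefore all invertible, with index $n'$. Since $|R|<|\V|$, the induction hypothesis gives a supersolution $(a',s')$ of $H[R]-\mu+\eta$ at $0$, with nodal count at most $n'$. As $\eta<\mu$, it is also a supersolution of $H[R]$ at $0$.

Define a pattern on $\G$ by taking $(a,s)$ on $S$, $(a',s')$ on $R$, the value zero on $B$, and arbitrary signs on the edges which meet $B$. No edge joins $S$ to $R$, so this is a supersolution of $H$ at $0$. Its nodal count is at most $|F|+|B|+n'=n$.
\end{proof}

\begin{rem}\label{rem:multi}
The inclusion in theorem \ref{thm:covers} also holds for graphs with loops and multiple edges. Fix $\lambda$. Replace each edge of weight $w$ by a path of three edges with weights $w,1,1$, and give the two new vertices the potential $\lambda$. The new graph has no loops or multiple edges. If a connection on it has the values $U_1,U_2,U_3$ along such a path, then eliminating the new vertices by a Schur complement gives $H_U-\lambda$, where $U=-U_1U_2U_3$ on the original edge. Every $U$ arises in this way, and scalar connections give scalar ones. So the statement at $\lambda$ for the new graph implies it for the original one.
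\end{rem}

\section{Proofs for Metric Graphs}\label{sec:metric}

At a fixed energy, a metric graph reduces to a discrete one. The reduction is standard (see \cite{BK,Pan}), and we include the argument because it is needed on infinite covers. Inserting a vertex of degree two with $\chi_v=0$ changes neither the operator nor the covers.

\begin{lem}\label{lem:reduction}
Let $\lambda\in\R$. There are a subdivision of $\Gamma$ without loops or multiple edges, and a discrete Schr\"odinger operator $M$ on its underlying graph, with the following property. On every cover, $\lambda$ belongs to the spectrum of the lift of $\mathcal H$ if and only if $0$ belongs to the spectrum of the lift of $M$.
\end{lem}

\begin{proof}[Proof of theorem \ref{thm:metric}]
Let $\lambda$ be in the spectrum of some cover, and let $M$ be as in lemma \ref{lem:reduction}. Then $0$ is in the spectrum of the lift of $M$ to that cover. By theorem \ref{thm:covers}, $0\in\spec M^{\ab}$. A second use of the lemma gives $\lambda\in\spec\mathcal H^{\ab}$.
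\end{proof}

\begin{proof}[Proof of lemma \ref{lem:reduction}]
Subdivide $\Gamma$ until there are no loops or multiple edges and every edge length $l$ satisfies $\pi^2/l^2>|\lambda|+\|V\|_\infty$. On an edge $e=[0,l]$ from $u$ to $v$, the form
\[
t_e[f,g]=\int_e\bigl(f'\,\overline{g'}+(V-\lambda)f\,\overline g\bigr)\,\mathrm{d}x
\]
is then coercive on $H^1_0(e)$. Hence there are unique solutions $\psi_{e,u}$ and $\psi_{e,v}$ of $-\psi''+V\psi=\lambda\psi$ with boundary values $(1,0)$ and $(0,1)$ respectively. By coercivity $\psi_{e,v}$ has no zero in $(0,l]$, so $\psi_{e,v}'(0)>0$. Integration by parts gives $t_e[\psi_{e,v},\psi_{e,u}]=-\psi_{e,v}'(0)$. Define $M$ by
\[
w_{uv}=\psi_{e,v}'(0),\qquad q_v=\chi_v+\sum_{e\ni v}t_e[\psi_{e,v},\psi_{e,v}].
\]

Let $\tilde\Gamma$ be a cover, with vertex set $\tilde\V$. Only finitely many kinds of edges and vertices occur in it. Therefore $H^1(\tilde\Gamma)$ is the topological direct sum of two spaces. The space $X_0$ consists of the functions which vanish at all vertices. The space $X_1$ consists of those which solve the equation on each edge, and restriction to the vertices is an isomorphism $X_1\to\ell^2(\tilde\V)$.

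Consider the lift of the form $h[f]-\lambda\|f\|^2$, with $h$ as in \eqref{eq:metricform}. The two spaces are orthogonal with respect to it. It is coercive on $X_0$, and on $X_1$ it is the form of the lift of $M$. Now $\lambda$ is in the resolvent set of the lift of $\mathcal H$ exactly when this form defines an isomorphism from $H^1(\tilde\Gamma)$ to its dual. This happens exactly when the lift of $M$ is invertible.
\end{proof}

Applying theorem \ref{thm:gaps} to $M$ at the energy $0$ characterises the gaps of $\mathcal H^{\ab}$ as well.

\section{The Spectrum of the Maximal Abelian Cover}\label{sec:consequences}

Theorem \ref{thm:covers} uses $\G^{\ab}$ to control the other covers. In this section we go the other way and obtain information on $\spec H^{\ab}$. Isomorphisms and covering maps are required to preserve weights and potentials.

Graphs with the same universal cover usually have quite different maximal abelian covers; the graphs which share a maximal abelian cover are described in \cite{CCS}. The spectrum, as a set, does not notice the difference.

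\begin{cor}\label{cor:tree}
Finite graphs with the same universal cover $\mathcal T$ have maximal abelian covers with the same spectrum. This spectrum is the closure of the set of all eigenvalues of finite graphs covered by $\mathcal T$.
\end{cor}

\begin{proof}
Suppose first that $\G'$ is a finite connected cover of $\G$. The maximal abelian cover of $\G'$ is a cover of $\G$, so its spectrum lies in $\spec H^{\ab}$ by theorem \ref{thm:covers}. Conversely, an eigenvector of $H_\alpha$ lifts to a magnetic eigenvector on $\G'$. By \eqref{eq:floquet}, the two spectra are equal. The first claim now follows from Leighton's theorem, in its version for coloured graphs: two finite connected graphs with the same universal cover have a common finite cover \cite{Lei,Neu}.

By the first claim and \eqref{eq:floquet}, the eigenvalues of every finite graph covered by $\mathcal T$ lie in $\spec H^{\ab}$. If $\alpha$ takes values in $2\pi\mathbb Q$, each eigenvalue of $H_\alpha$ is an eigenvalue of a finite cyclic cover of $\G$. Such $\alpha$ are dense, which proves the second claim.
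\end{proof}

The next corollary is the analogue of the role played by the periodic and antiperiodic eigenvalues of Hill's equation. Let $\Lambda$ be the finite set of all eigenvalues of the real matrices $H[S]_s$, where $S\subset\V$ and $s$ is a signing.

\begin{cor}\label{cor:ends}
Every end of a gap of $H^{\ab}$ belongs to $\Lambda$. Moreover, $H^{\ab}$ has a bounded gap if and only if
\[
\phi_+(\lambda)+\phi_-(\lambda)=|\V|
\]
at the midpoint $\lambda$ of some pair of consecutive elements of $\Lambda$.
\end{cor}

\begin{proof}
Let $\mu$ be the upper end of a gap with label $n$. Then $\ind(H_\alpha-\mu)=n$ for all $\alpha$, and some $H_{\alpha_0}-\mu$ has a null vector, which we may take to be non-negative. By lemma \ref{lem:morse}, $\ue^{\ui\alpha_0}$ is a signing on its support. Hence $\mu\in\Lambda$. For a lower end, change the sign of the operator, as in section \ref{sec:discrete}.

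It follows that an open interval between consecutive elements of $\Lambda$ lies either in the spectrum or in a gap, and that each bounded gap contains such an interval. By interlacing, $\Lambda$ lies between the least and the greatest points of $\spec H^{\ab}$, so no such interval lies in an unbounded gap. Theorem \ref{thm:gaps} completes the proof.
\end{proof}

For the normalized Laplacian, corollary \ref{cor:ends} is our answer to the problem of Higuchi and Shirai. The test it prescribes is finite, but of exponential size. At any given energy, theorem \ref{thm:covers} provides an efficient alternative. It replaces the search over the magnetic torus by a problem about free unitaries, and for such problems semidefinite relaxations are known to be exact \cite{McC}.

\begin{cor}\label{cor:sdp}
For every $\lambda\in\R$,
\begin{equation}\label{eq:sdp}
\dist\bigl(\lambda,\spec H^{\ab}\bigr)^2=\min\sum_{u\in\V}\Bigl\|(q_u-\lambda)x_u-\sum_{v\sim u}w_{uv}y_{uv}\Bigr\|^2 ,
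\end{equation}
where the minimum is over vectors $x_v$, $y_{uv}$ in a real Euclidean space of any dimension which satisfy \eqref{eq:gram} and $\sum_v\|x_v\|^2=1$. This is a semidefinite program of order $|\V|+2|\E|$. For rational $q$, $w$ and $\lambda$, its value can be computed to within $\varepsilon$ in time polynomial in the size of the data and in $\log(1/\varepsilon)$.
\end{cor}

\begin{proof}
Given admissible vectors, lemma \ref{lem:build} shows that the sum equals $\|(H_U-\lambda)x\|^2$ for a connection $U$ on the complexified space. By theorem \ref{thm:covers}, it is at least the left hand side of \eqref{eq:sdp}. Equality is attained in $\R^2=\C$: take for $x$ a normalised eigenvector of some $H_\alpha$ whose eigenvalue is a point of $\spec H^{\ab}$ nearest to $\lambda$, and put $y_{uv}=\ue^{\ui\alpha(u,v)}x_v$.

The objective and the constraints are linear in the Gram matrix of the vectors. The feasible Gram matrices have trace at most $1+\max_v d_v$, and they include $|\V|^{-1}$ times the identity, which is positive definite. The ellipsoid method therefore applies \cite{GLS}.
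\end{proof}

\section{A Discussion}\label{sec:discussion}

The argument of this paper passes from magnetic fields to nodal counts and then back to arbitrary connections. In the first step only scalar phases are varied, as in \cite{Band}, and the absence of an eigenvalue crossing is converted into Sturm's count. In the second step that count is inserted into the identity \eqref{eq:gst}, in which the nature of the connection plays no role. The two steps together explain why commuting phases detect every energy that non-commuting unitaries can produce.

Both steps use the fact that the wave function has a single component at each vertex, and this cannot be dispensed with. Take two vertices joined by three edges, with zero potential, and with the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ as weights. The norm of the twisted operator is then the norm of $A=\sum_j\sigma_j\otimes U_j$. For scalar phases we have $\|A\|^2\le\operatorname{trace}A^*A=6$. For $U_j=\overline{\sigma_j}$, on the other hand, $A$ has the eigenvalue $3$. Thus theorem \ref{thm:covers} fails for matrix weights. We note also that its inclusion is often strict. For the adjacency operator of a $d$-regular graph with $d\ge3$, the universal cover has spectrum $[-2\sqrt{d-1},2\sqrt{d-1}]$, whereas $d$ belongs to the spectrum of the maximal abelian cover.

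Some questions remain. Our characterisation of the graphs with a gap is a finite criterion in terms of nodal counts, and not a list of graphs. By corollary \ref{cor:tree}, any more combinatorial description for the normalized Laplacian can depend only on the universal cover. Next, theorem \ref{thm:covers} compares eigenvalue counting functions only inside gaps. We do not know whether, at every energy, the counting function of a connection divided by its rank lies between the extreme values of the magnetic counting functions. Finally, proposition \ref{prop:super} is proved by induction on the number of vertices. It would be interesting to know whether theorem \ref{thm:covers} has a version for infinite base graphs of bounded degree, with $\spec H^{\ab}$ replaced by the closure of the union of all magnetic spectra.

\end{document}
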